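# Amplitude of capillary Faraday waves beyond the weakly nonlinear range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary amplitude of Faraday line patterns on a deep liquid is derived from the full Navier–Stokes equations. In the capillary regime, exact solutions are shown to exist over any fixed range of the supercritical drive $\varepsilon$, provided the damping parameter $\gamma$ is small enough. Their maximum slope is given in closed form with a relative error $O(\gamma)$, uniformly in $\varepsilon$. The contribution of the surface boundary layer to the cubic coefficient is evaluated explicitly. The perturbation series in $\varepsilon$ is found to have a radius of convergence of order $\gamma^2$.

## I. Introduction

A theory of a pattern forming instability is tested most directly by the size of its order parameter. For the Faraday experiment this test was carried out by Wernet et al. [1], who measured the slope of line patterns against the reduced drive $\varepsilon=a/a_c-1$. The square-root law of Zhang and Viñals [2] described their data only up to $\varepsilon\simeq2.5\%$. At stronger drive they had to rely on simulations. They also found the slope to be nearly independent of the drive frequency.

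The present work derives an amplitude law without this restriction on $\varepsilon$. We prove that the Navier–Stokes equations have line patterns whose slope $s$ obeys

$$
\varepsilon(2+\varepsilon)=\Big[2\Gamma s^2+\big(Ts^2/F_c\big)^2\Big]\,[1+O(\gamma)],\qquad \Gamma=\Gamma_0+\Gamma_1\sqrt\gamma, \tag{1}
$$

uniformly on any bounded interval of $\varepsilon>0$. Here $\gamma=\nu k_c^2/\Omega$ and $F_c=a_ck_c/\Omega^2$. The coefficients $T,\Gamma_0,\Gamma_1$ are explicit functions of the surface tension.

The leading-order form of (1) is known from formal expansions. To our knowledge three things are new: its proof from the hydrodynamic equations, the coefficient $\Gamma_1$ that lowers the error from $O(\sqrt\gamma)$ to $O(\gamma)$, and the radius of convergence of the weakly nonlinear series.

## II. The system

An infinitely deep liquid of viscosity $\nu$, density $\rho$ and surface tension $\sigma$ is subject to the gravity ${\rm g}+a\sin\Omega t$. We measure length in $1/k$ and time in $2/\Omega$, and put

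$$
\gamma=\frac{\nu k^2}{\Omega},\quad \delta=\sqrt{2\gamma},\quad F=\frac{ak}{\Omega^2},\quad G=\frac{4{\rm g}k}{\Omega^2},\quad S=\frac{4\sigma k^3}{\rho\Omega^2},\quad \beta=\frac{G+S-1}{2}. \tag{2}
$$

The velocity $v=(-\psi_z,\psi_x)$ has horizontal component $u$, strain rate $\mathsf E$ and vorticity $\omega=\Delta\psi$. With the hydrostatic pressure removed, it obeys $D_tv=-\nabla P+\delta^2\Delta v$ for $z<\eta(x,t)$. On the surface, with normal $\mathbf n$ and curvature $\kappa$,

$$
\eta_t=\partial_x[\psi(x,\eta,t)],\qquad (P-2\delta^2\mathsf E)\,\mathbf n=[(G+4F\sin2t)\eta-S\kappa]\,\mathbf n. \tag{3}
$$

A *line pattern* is a solution that is $2\pi$-periodic in $x$ and $t$, decays with depth, and is invariant under $(x,t)\to(x+\pi,t+\pi)$. Its elevation is even in $x$ with zero mean, and $\psi$ is odd. Its Fourier modes $e^{i(nx+mt)}$ therefore occupy the *sites* $p=(n,m)$ with $n\neq0$ and $n+m$ even.

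The amplitude $s$ and phase $\varphi$ are defined by the part of $\eta$ on the *critical* sites $(\pm1,\pm1)$, which we write as

$$s\cos x\cos\theta,\qquad\theta=t+\varphi .$$

Let $k_0$ be the wave number at which $\beta=0$. The *capillary regime* is $S(k_0)\ge S_0$ for a fixed $S_0>1/3$. The minimum of the first subharmonic tongue, near $k_0$, is denoted by $(k_c,a_c)$.

## III. Prework by other authors

### A. Experimental

Douady [4] measured amplitudes at low frequency and compared them with an amplitude equation obtained from symmetry. Wernet et al. [1] covered the capillary regime up to $\varepsilon\simeq40\%$. Their wave number stayed at $k_c$ throughout, so we also keep $k=k_c$.

### B. Theoretical

#### 1. Numerical

Navier–Stokes simulations are available in two dimensions [1,5] and in three [6]. They give the amplitude for individual parameter values.

#### 2. Analytical

The linear problem was solved by Kumar and Tuckerman [7]. Chen and Viñals [3] and Skeldon and Guidoboni [8] computed the cubic coefficient without the quasi-potential approximation of [2]. These results concern the limit $\varepsilon\to0$.

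At weak damping, Milner [9] and Miles [10] combined the inviscid frequency shift of standing waves [11] with a dissipation function. Quintic amplitude equations were obtained by Keller, Oron and Bar-Yoseph [12] and by Mancebo and Vega [13]. The latter is the closest predecessor of (1), and it points out how sensitive the cubic coefficient is to small shifts of the wave number. We claim no priority for $T$, for $\Gamma_0$ or for the form of (1).

These derivations are formal, and the literature disagrees on the cubic damping. It is of order $\gamma$ and irrotational in [9,10]. It has a rotational part of the same order in [3], and it is of order $\sqrt\gamma$ in [12].

Rigorous results include the stability of the flat viscous state at weak drive [14] and the existence of free inviscid standing waves [15]. Local bifurcation theory at fixed viscosity does not yield (1). A drive $\varepsilon=O(1)$ requires $s\sim\delta$, while the inverse of the linear operator is as large as $\delta^{-2}$ on resonant ripples and on the steady streaming.

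## IV. Mathematical setup

In Secs. IV and V, $S$ ranges over a compact subset of $(1/3,2]$. Constants implied by $\lesssim$ and $O(\cdot)$ are independent of $\delta$. Brackets $\langle\cdot\rangle$ denote the mean over $x$ and $t$.

### A. Weak form

Take a test velocity $\tilde v=(-\chi_z,\chi_x)$ with surface flux $\zeta=\partial_x[\chi(x,\eta,t)]$. The momentum equation and the stress condition are equivalent to the vanishing of

$$
\mathcal E=\mathcal I+\delta^2\mathcal V+\langle(2\beta+4F\sin2t)\eta\zeta\rangle, \tag{4}
$$

$$
\mathcal I=\Big\langle\int^\eta D_tv\cdot\tilde v\,dz+[(1-S)\eta-S\kappa]\zeta\Big\rangle,\qquad
\mathcal V=2\Big\langle\int^\eta\mathsf E(v):\mathsf E(\tilde v)\,dz\Big\rangle .
$$

It suffices to use test fields with the symmetry of the pattern.

Following Beale [16], we flatten the domain by $z\mapsto z+h$, where $h=e^{z|\partial_x|}\eta$ and $J=1+h_z$. On $z<0$ the functions $\psi$ and $\chi$ become

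$$
\Psi=\partial_x^{-1}h_t+R,\qquad X=\partial_x^{-1}e^{z|\partial_x|}\zeta+Y,\qquad R=Y=0\ \text{ at } z=0 . \tag{5}
$$

The kinematic condition then holds identically, and $JD_t=J\partial_t-\Psi_z\partial_x+R_x\partial_z$. The unknown is $U=(\eta,R)$ and the test function is $\Phi=(\zeta,Y)$.

We shall use two identities. If $\zeta=0$, integration by parts gives

$$
\mathcal I=\Big\langle\int^\eta\omega\,D_t\chi\,dz\Big\rangle. \tag{6}
$$

For the second, split $\psi=\psi^{\rm p}+\psi^{\rm r}$, with $\psi^{\rm p}$ harmonic in the fluid and $\psi^{\rm r}=0$ on the surface. Then $v^{\rm r}$ is orthogonal to all gradients. If $\chi$ is harmonic, the transport theorem and Hamilton's principle for potential flow [17] give

$$
\mathcal I=-d\mathcal A(\eta)[\zeta]-\Big\langle\int^\eta v^{\rm r}\cdot\big((2v^{\rm p}+v^{\rm r})\cdot\nabla\big)\tilde v\,dz\Big\rangle . \tag{7}
$$

Here $\mathcal A$ is the mean kinetic energy of $v^{\rm p}$ minus the mean potential energy.

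### B. Norms

For each site define

$$
\tau=|n|+|m|,\qquad \varpi_n^2=|n|(1-S+Sn^2),\qquad \Lambda_p=\frac{\varpi_n^2-m^2}{|n|},\qquad \mu_p=\big|\varpi_n-|m|\big|,
$$

$$
\alpha_p^2=\tau|\Lambda_p|+\delta^2\tau^2|n|,\qquad \varrho_p^2=\tau\,(n^2+m^2/|n|).
$$

Fix $r=10$. With $L^2$ norms in $z$, and $D^2$ the spatial Hessian, let

$$
\begin{aligned}
\|U\|_\delta^2&=\sum_p\tau^{2r}\big(\alpha_p^2|\eta_p|^2+|m|\,\|\nabla R_p\|^2+\delta^2\|D^2R_p\|^2\big),\\
\|U\|_N^2&=\sum_p\tau^{2r}\big(\varrho_p^2|\eta_p|^2+\tau\|\nabla R_p\|^2\big).
\end{aligned}\tag{8}
$$

For test functions, replace $r$ by $-r$ and $(\eta_p,R_p)$ by $(\zeta_p/\tau,Y_p)$. Write $\|\cdot\|_1$ for the first norm at $\delta=1$. Then

$$\|\cdot\|_N\lesssim\|\cdot\|_1\le\delta^{-1}\|\cdot\|_\delta .$$

**Lemma 1.** *Near $U=0$ in the $1$-norm, $\mathcal I$ and $\mathcal V$ are analytic maps into the duals of the $N$-norm and the $1$-norm, respectively.*

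*Proof.* Let $H^jL^q$ have the squared norm $\sum(1+\tau)^{2j}\|f_p\|_{L^q}^2$. The $1$-norm controls $\nabla h$ and $\nabla\Psi$ in $H^{r+1/2}L^2\cap H^rL^\infty$. It controls $D^2h$ and $D^2\Psi$ in $H^rL^2$. The same holds for $X$ with $-r$ in place of $r$.

By Young's inequality, $H^r$ multiplies $H^j$ for $|j|\le r$, with Hölder's rule in $z$. Hence $JD_tv$ is analytic with values in $H^{r-1/2}L^2$. It pairs with $\nabla X\in H^{1/2-r}L^2$, which the $N$-norm controls. The two strain rates lie in $H^{\pm r}L^2$. Finally, $\eta_x$ lies in the algebra $H^{r+1/2}$, and the $N$-norm controls $\zeta_x$ in its dual. This covers the curvature term. ∎

### C. Resonances

Two sites are *neighbors* if they differ by $(\pm1,\pm1)$. As in the method of Craig and Wayne [18], we need the resonant sites to be separated.

**Lemma 2.**

*(a) Of two neighbors, at least one has $\mu_p\gtrsim\tau^{1/3}$.*

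*(b) Noncritical sites with $|n|\le2$ or $|m|\le4$ have $\mu_p\gtrsim1$. Two distinct noncritical sites with $\mu_p=0$ differ by more than $2$ in $n$ or in $m$.*

*(c) $\delta\varrho_p\lesssim(\delta+\tau^{-1/6})\alpha_p$. At noncritical sites with $|m|\le1$, one has $\varrho_p\lesssim\alpha_p$.*

*Proof.* For $S>1/3$ the sequence $(\varpi_n/n)^2=Sn+(1-S)/n$ starts at $1$ and increases strictly. Thus

$$\varpi_{n+1}-\varpi_n\ge\varpi_{n+1}/(n+1)\ge1+{\rm const}\,\sqrt n .$$

For neighbors this gives $\mu_p+\mu_{p'}\gtrsim|n|^{1/2}$. Also $\mu_p\gtrsim\tau$ when $\tau\gg|n|^{3/2}$, which proves (a). Part (b) follows from the same gap, the parity of $n+m$, and $4<\varpi_2^2\le14$.

If $m^2/\varpi_n^2\notin[1/2,2]$, then $\varrho_p^2\lesssim\tau|\Lambda_p|$. Otherwise $\tau\asymp|n|^{3/2}$ and $\delta^2\varrho_p^2\lesssim\tau^{-1/3}\delta^2\tau^2|n|$. This proves (c). ∎

## V. Construction of the wave

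We first prescribe $s$ and $\varphi$, and impose $\mathcal E=0$ only for test functions whose $\zeta$ has no critical part. We call this the *projected problem*. What remains is a surface force

$$2s\,(M_r\cos\theta-M_i\sin\theta)\cos x ,$$

which is set to zero in Sec. VI. We shall also need the mean dissipation and the mean work of the drive,

$$\mathcal D=2\delta^2\Big\langle\int^\eta|\mathsf E|^2dz\Big\rangle,\qquad \mathcal W=4F\langle\eta^2\cos2t\rangle .$$

### A. The inviscid wave

Put $\eta=b\cos x+c\cos2x$ and $\psi^{\rm p}=B_1e^z\sin x+B_2e^{2z}\sin2x$, with $b=O(s)$ and $c=O(s^2)$. The third spatial harmonic does not enter quartic averages. The kinematic condition gives

$$B_2=\tfrac12(\dot c-b\dot b),\qquad B_1=\dot b\,(1+\tfrac12c-\tfrac18b^2)-bB_2 .$$

Integration over the fluid yields, through quartic order,

$$
2\mathcal A=\big\langle\tfrac12\dot b^2+\tfrac14\dot c^2+\tfrac12c\dot b^2+\tfrac18b^2\dot b^2-\tfrac12b^2-\tfrac12(1+3S)c^2+\tfrac{3S}{32}b^4\big\rangle, \tag{9}
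$$

$$
\mathcal D^{\rm p}=2\delta^2\big\langle\dot b^2+c\dot b^2-b\dot b\dot c+2\dot c^2-\tfrac14b^2\dot b^2\big\rangle . \tag{10}
$$

The equation for $c$ is $\ddot c+2(1+3S)c=\dot b^2$. The residual of the equation for $b$ is

$$\ddot b+b+\partial_t(c\dot b)+\tfrac14(b^2\ddot b+b\dot b^2)-\tfrac{3S}8b^3 .$$

Insert $b=s\cos\theta+b_3s^3\cos3\theta$ and $c=s^2(c_0+c_2\cos2\theta)$. The third harmonic gives $b_3=-\frac3{16}c_2-\frac1{64}-\frac{3S}{256}$. The remaining residual is $-2Ts^3\cos\theta$, with

$$
c_0=\frac1{4(1+3S)},\qquad c_2=\frac1{4(1-3S)},\qquad T=\frac{c_0}2-\frac{c_2}4+\frac1{16}+\frac{9S}{64}. \tag{11}
$$

This is the known frequency shift [11,12]. We also find $\mathcal D^{\rm p}=\delta^2s^2(1+d_0s^2)$ and $\mathcal W=\frac12Fs^2(1+d_2s^2)\cos2\varphi$, where

$$
d_0=c_0-\tfrac32c_2+8c_2^2-\tfrac1{16},\qquad d_2=4c_0c_2-\tfrac38c_2-\tfrac1{32}-\tfrac{3S}{128}. \tag{12}
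$$

Let $U^0=sU_1^0+s^2U_2^0$ be this potential flow to second order. It is reversible, meaning that $\eta$ is even and $\psi$ is odd in $\theta$.

### B. The viscous coefficients

Let $sU_1+s^2U_2+s^3U_3+\dots$ be the formal solution of the projected problem at fixed $\delta$. Denote by $\mathcal O$ the functions whose derivatives are all bounded and decay exponentially in $z$, uniformly in $\delta$. Denote by $\mathcal B$ the same class in the variable $z/\delta$.

**Lemma 3.**

*(i) For complex $F,\beta$ in a fixed small disc, $U_1$, $U_2$ and the $|n|=1$ part of $U_3$ are analytic and uniformly bounded in the $1$-norm.*

*(ii) Let $F=\beta=0$. Then all of $U_3$ is bounded, $\omega_j\in\mathcal B+\delta\mathcal O$ for $j\le3$, $R_1\in\delta^2(\mathcal O+\mathcal B)$, and $\|U_j-U_j^0\|_1\lesssim\delta^{1/2}$ for $j\le2$. Through third order, the Taylor coefficients of $b$, $c$ and the residual force agree with Sec. V A up to $O(\delta^2)$.*

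*Proof.* The bulk equations and the tangential stress condition read

$$
D_t\omega=\delta^2\Delta\omega,\qquad\Delta\psi=\omega,\qquad \omega=2\,\mathbf n\cdot\partial_{\rm arc}v\ \text{ on the surface}. \tag{13}
$$

At each order and site these are ordinary differential equations in the flattened variable $z$. Their Green's functions give three rules, with constants at most polynomial in $m$.

* The Dirichlet inverse of $\partial_z^2-n^2$ maps $\mathcal O$ to $\mathcal O$, and $\mathcal B$ to $\delta^2(\mathcal O+\mathcal B)$.
* For $m\ne0$ and bounded boundary data, the inverse of $im-\delta^2(\partial_z^2-n^2)$ maps $\mathcal B$ to $\mathcal B$. It maps $f\in\mathcal O$ to $f/(im)+\delta^2\mathcal O+\mathcal B$.
* For $m=0$ it maps $\mathcal B$ to $\mathcal B+Ce^{|n|z}$, with $C$ bounded.

Since $R$ vanishes at $z=0$ and $z\partial_z\mathcal B\subset\mathcal B$, the nonlinear terms of the vorticity equation preserve both $\mathcal B$ and $\mathcal O+\mathcal B$. Hence $\omega_1\in\mathcal B$ and $\omega_2\in\mathcal B+Ce^{2z}\sin2x$. The third order has no steady part, so $\omega_3\in\mathcal O+\mathcal B$. In all cases $\Psi_j\in\mathcal O+\delta^2\mathcal B$.

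The coefficient $\eta_j$ follows from the normal stress condition, whose right side is then bounded. Its linear part consists of the drive and the multiplier [7]

$$
D(n,m)=G+Sn^2+\frac{(im+2\delta^2n^2)^2}{|n|}-4\delta^3n^2\sqrt{im+\delta^2n^2}. \tag{14}
$$

By Lemma 2(b), $|D|\gtrsim1+m^2$ at all noncritical sites needed in (i) and (ii). A Neumann series handles small $F$. This proves (i) and the bound on $U_3$.

Now let $F=\beta=0$. Label the particles of the inviscid surface by $\xi$. Let $\lambda$ be the stretch and $\vartheta$ the inclination of a surface element, and let $y$ be $\lambda/\delta$ times the signed normal distance. By incompressibility, $y$ is a material coordinate at leading order. The layer part of (13) therefore obeys, up to $\delta\mathcal B$,

$$
\omega_t=\lambda^2\omega_{yy},\qquad\omega|_{y=0}=\omega_s=2\vartheta_t . \tag{15}
$$

The time mean of $\lambda^2\omega$ is linear in $y$ and bounded, hence constant. It vanishes at $y=0$, because $\lambda$ is even and $\omega_s$ is odd in $\theta$. Thus $C=O(\delta)$; compare Longuet-Higgins [19].

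It follows that $\omega_j\in\mathcal B+\delta\mathcal O$. Apart from a steady term of $\psi_2^{\rm r}$ in $\delta\mathcal O$, both $\psi_1^{\rm r}$ and $\psi_2^{\rm r}$ lie in $\delta^2(\mathcal O+\mathcal B)$. These parts contribute $O(\delta^2)$ to (7).

The steady term first enters (7) at third order, where it multiplies $(v_1^{\rm p}\cdot\nabla)\tilde v$. For $|n|=1$ both factors are multiples of $\nabla(e^z\cos x)$. Their product is then a gradient, and the contribution vanishes. So (7) reduces to the equations of Sec. V A up to $O(\delta^2)$, and (ii) follows. ∎

### C. Dissipation in the boundary layer

**Lemma 4.** *At $F=\beta=0$, the coefficient of $s^4$ in $\mathcal D/\delta^2$ is $d_0-\sqrt\gamma\,d_1+O(\delta^2)$, where*

$$
d_1=4c_0-\tfrac{10}3c_2-\tfrac9{16}+\sqrt2\,\big(\tfrac23c_2+8c_2^2\big). \tag{16}
$$

*Proof.* Insert $v=v^{\rm p}+v^{\rm r}$ into $\mathcal D/\delta^2$. Since ${\rm div}\,\mathsf E(v^{\rm p})=0$, the cross term is the surface integral of $2\omega_s$ times the tangential part of $v^{\rm r}$, up to $O(\delta^2)$. The term quadratic in $v^{\rm r}$ is $\int\omega^2+O(\delta^2)$.

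Outside the layer, the $O(\delta)$ vorticity is a steady field displaced by a reversible flow. It is therefore even in $\theta$, and so is the velocity it induces. Its product with the odd function $\omega_s$ has zero mean. Hence

$$
\frac{\mathcal D-\mathcal D^{\rm p}}{\delta^2}=\delta\,\Big\langle\int\omega^2dy-2\omega_s\int\omega\,dy\Big\rangle_{\xi,t}+O(\delta^2), \tag{17}
$$

with $\omega$ the solution of (15).

Integrating $x_t=u$ gives $x=\xi-b\sin\xi+(\frac12b^2-c)\sin2\xi$. To the required order,

$$
\lambda^2=1-2b\cos\xi+b^2+2(b^2-2c)\cos2\xi,
$$

$$
\vartheta=-(b-\tfrac38b^3+\tfrac32bc)\sin\xi+(\tfrac12b^2-2c)\sin2\xi .
$$

Cubic terms with third harmonics in $\xi$ or $\theta$ drop out of (17) and are omitted. Write

$$\lambda^2=\lambda_0^2(1+l_1\cos\theta+l_2\cos2\theta),\qquad\omega_s=W_1\sin\theta+W_2\sin2\theta .$$

Then

$$
\lambda_0^2=1+s^2[\tfrac12+(1-4c_0)\cos2\xi],\qquad l_1=-2s\cos\xi,\qquad l_2=s^2[\tfrac12+(1-4c_2)\cos2\xi],
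$$

$$
W_1=2s\sin\xi\,[1+s^2(\tfrac32c_0+\tfrac34c_2-\tfrac9{32})],
$$

$$
A:=\tfrac12W_1l_1=-s^2\sin2\xi,\qquad A':=W_2-A=8c_2s^2\sin2\xi .
$$

With $E_j=\exp(\sqrt{ij}\,y/\lambda_0)$, the solution of (15) is the imaginary part of

$$
W_1e^{i\theta}E_1+A(e^{2i\theta}-1)E_1+A'e^{2i\theta}E_2+e^{i\theta}\Big[l_1A'(E_1-E_2)+\tfrac14(l_2W_1-l_1A)(\bar E_1-E_1)\Big].
$$

The time mean of the integrals in (17) is then

$$
-\frac{\lambda_0}{2\sqrt2}\Big[W_1^2\Big(1+\frac{l_2}4\Big)+\frac{8-\sqrt2}{3}AA'+\frac{A'^2}{\sqrt2}\Big].
$$

Its mean over $\xi$ is $-s^2(1+d_1s^2)/\sqrt2$. Since $\delta/\sqrt2=\sqrt\gamma$, the lemma follows. ∎

### D. The linearized problem

Fix any $K>0$ and consider the *box* of real parameters with $s^2,|F|,|\beta|\le K\delta^2$. Put

$$U^a=sU_1+s^2U_2+s^3U_3\big|_{F=\beta=0},$$

where only the last term is evaluated at $F=\beta=0$. Let $\mathcal L$ be the linearization of the projected problem at $U^a$. It acts on perturbations $Z=(\eta,R)$ whose $\eta$ has no critical part.

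**Lemma 5.** *For small $\delta$, $\mathcal L$ is an isomorphism from the $\delta$-norm onto the dual test $\delta$-norm. Both $\mathcal L$ and $\mathcal L^{-1}$ are bounded uniformly in $\delta$ and over the box.*

*Proof.* **Step 1: reduction to inviscid couplings.** Let $\mathcal I_0+s\mathcal I_1+s^2\mathcal I_2+\dots$ be the linearization of $\mathcal I$ at $U^0$. Let $\mathcal V_0$ be the linearization of $\mathcal V$ at $0$. In the $\delta$-norms,

$$
\mathcal L=\mathcal I_0+\delta^2\mathcal V_0+s\mathcal I_1+s^2\mathcal I_2+(2\beta+4F\sin2t)+O(\delta^{1/2}). \tag{18}
$$

To see this, it suffices to bound the omitted terms by $\delta^{5/2}$ in the $1$-norms. Lemmas 1 and 3 do so, except for the inertial terms linear in $sR_1$.

In those terms we use that $\nabla R_1$ and $z\partial_z\nabla R_1$ are $O(\delta^{3/2})$ in $L^2$. We put $\nabla X$ in $L^\infty$ and the factor from $Z$ in $L^2$. The derivative $\partial_z\nabla R_1$ occurs only multiplied by $R_x$, and Hardy's inequality gives $\|R_x/z\|\le2\|R_{xz}\|$. This proves (18).

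**Step 2: the first-order coupling.** The form $\mathcal I_1$ couples neighbors only, and its bulk coefficients contain a factor $e^z$. It includes the transport term

$$\mathcal T=\Big\langle\int u_1\,\partial_x\nabla R\cdot\nabla Y\,dz\Big\rangle,\qquad u_1=e^z\sin x\sin\theta .$$

The factors from $Z$ in $\mathcal I_1$ are $\nabla h$, $\nabla\Psi$, their time derivatives, and $\partial_x\nabla\Psi$. Write $[R_p]=(1+|m|)^{1/2}\|e^{z/2}\nabla R_p\|$. The four blocks of $\mathcal I_1-\mathcal T$ are bounded by constant multiples of

$$
\varrho_p|\eta_p|\,[Y_{p'}],\qquad [R_p]\,\frac{\varrho_{p'}|\zeta_{p'}|}{\tau},\qquad [R_p][Y_{p'}],\qquad \tau|\eta_p||\zeta_{p'}| . \tag{19}
$$

The first three bounds follow from this list of factors and $\varrho_p^2\ge\tau^3/(2|n|)$.

For the last, note that $\mathcal I_0$ does not couple the two parts of (5). By (7), this block therefore comes from the cubic part of $\mathcal A$, which is

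$$\tfrac12\big\langle\eta\,\big(\eta_t^2-(|\partial_x|\partial_x^{-1}\eta_t)^2\big)\big\rangle .$$

Its symbol vanishes when the two differentiated factors have wave numbers of opposite sign. Hence at most one time derivative falls on the pair $\eta,\zeta$, which gives the fourth bound.

In each of the first three products, one factor is controlled by the $\delta$-norm. It is either an $R$ or $Y$ with $m\ne0$, or a surface mode with $|m|=1$. The other factor is controlled after multiplication by $\delta$. The same applies to $\mathcal T$, after an integration by parts in $x$ if necessary.

For the fourth product we use $\alpha_p^2\ge\delta^2\tau^2|n|$ at one site and $\alpha_p^2\ge\tau^2\mu_p/|n|$ at the other. Lemma 2(a) gives

$$
\delta\tau^2/(\alpha_p\alpha_{p'})\lesssim\tau^{-1/6}. \tag{20}
$$

Thus $\mathcal L$ is uniformly bounded, also for complex parameters of the same size.

**Step 3: the weak limit.** Suppose the uniform lower bound fails. Then there is a sequence with $\delta\to0$, $\|Z\|_\delta=1$ and $\mathcal LZ\to0$. Pass to a subsequence along which $S$, $\varphi$, $F/\delta^2$ and $\beta/\delta^2$ converge, $s/\delta\to\hat s$, and each $\Lambda_p/\delta^2$ has a limit in $[-\infty,\infty]$. We may also assume that $\delta Z$ converges weakly to $\hat Z$ in the $1$-norm.

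By (8), $\hat Z$ consists of a steady $\hat R$ and of elevations $\hat\eta_p$ at sites where $\Lambda_p/\delta^2$ stays bounded. We show that both vanish.

*Streaming.* Take a smooth steady $Y$ that vanishes at $z=0$ and at great depth. There is a correction $\chi=Y+sY_1+s^2Y_2$, zero on the surface, with $D_t\chi=O(s^3)$ along $U^0$. Indeed, at each order $\partial_tY_j$ must equal a function that is odd in $\theta$, and so has zero mean. We choose $Y_1$ with $m=\pm1$ only. Then the test function $\chi/\delta$ is bounded in the $\delta$-norm.

Both factors in (6) are now $O(s^3)$ at $U^0$. Therefore

$$(\mathcal I_0+s\mathcal I_1+s^2\mathcal I_2)(Z,\chi/\delta)=O(\delta^2\|Z\|_1)\to0 .$$

Only $\mathcal V_0(\hat R,Y)=0$ remains. By density and Korn's inequality, $\hat R=0$.

*Resonant ripples.* Let $\Lambda_p/\delta^2$ stay bounded. By Lemma 2(b), $|m|\ge5$ and $\hat Z$ has no other component within two steps of $p$. At the neighbors of $p$, $Z$ is bounded in the $N$-norm. By (18) it tends weakly there to $-\hat s\,\mathcal I_0^{-1}\mathcal I_1\hat\eta_p$.

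Now test with $\zeta_p=1/\delta$, which is bounded in the $\delta$-norm. The viscous coupling to $R_p$ is a multiple of $\delta\,\partial_zR_p(0)=O(\delta^{1/2})$. In the limit,

$$
\Big[\lim\frac{\Lambda_p+2\beta}{\delta^2}+\hat s^2\big(\mathcal I_2-\mathcal I_1\mathcal I_0^{-1}\mathcal I_1\big)_{pp}+4im|n|\Big]\hat\eta_p=0 .
$$

The matrix element is unchanged under $m\to-m$ by reversibility, and under $n\to-n$ by reflection. Changing both signs conjugates it, so it is real. Hence $\hat\eta_p=0$.

**Step 4: coercivity.** Test with the complex conjugate of

$$
\Phi_p=\tau^{2r}\big[(im\eta_p,\;R_p)+c_*(\tau\,{\rm sgn}(\Lambda_p)\,\eta_p,\;i\,{\rm sgn}(m)R_p)\big],
$$

where $c_*>0$ is a small constant. This $\Phi$ is bounded in the $\delta$-norm. Put

$$
Q_1=2\delta^2\sum\tau^{2r}\|\mathsf E_p\|^2,\qquad Q_2=\sum\tau^{2r}\big(\tau|\Lambda_p||\eta_p|^2+|m|\,\|\nabla R_p\|^2\big).
$$

Korn's inequality, the trace theorem and $\delta^2\tau^2|n|\lesssim\delta^2m^2|n|+\tau|\Lambda_p|$ give $Q_1+Q_2\asymp\|Z\|_\delta^2=1$. Moreover,

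$$
{\rm Re}\,(\mathcal I_0+\delta^2\mathcal V_0)(Z,\bar\Phi)=Q_1+c_*Q_2+O\big(c_*\sqrt{Q_1(Q_1+Q_2)}\big).
$$

The part of $s\mathcal T$ proportional to $c_*$ is $O(c_*\sqrt{KQ_1Q_2})$. For small $c_*$, these contributions sum to at least $(Q_1+c_*Q_2)/2$.

In the rest of $\mathcal T$, the operator $u_1\partial_x$ is skew up to a term of order zero. The same is true after conjugation by $\tau^r$. The real part therefore obeys the third bound in (19).

Finally, $\hat Z=0$ implies that $\delta Z$ and $\delta\Phi$ tend to zero strongly in the $N$-norm with weight $e^{z/2}$ on $\nabla R$ and $\nabla Y$. For $\eta$ this follows from Lemma 2(c), for oscillating $R$ from (8), and for steady $R$ from Rellich's theorem.

Consequently $s^2\mathcal I_2$, the drive, the detuning, and $s$ times the first three blocks of (19) all tend to zero on $(Z,\bar\Phi)$. The fourth block does too: its tail is small by (20), and each of the finitely many remaining pairs contains a nonresonant site. So ${\rm Re}\,\mathcal L(Z,\bar\Phi)$ stays bounded away from zero, a contradiction.

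At $s=F=\beta=0$ the operator is diagonal in the sites and has index zero at each of them, so it is onto. The method of continuity extends this to the box. ∎

### E. The exact solution

The residual of $U^a$ is $O(\delta^4)$ in the dual $\delta$-norm. Indeed, by Lemmas 1 and 3 all its terms are $O(\delta^5)$ in the dual $1$-norm, except the quartic part of $\mathcal I$ at $F=\beta=0$.

That part is $O(\delta^4)$ in the dual $N$-norm and lives on $|n|,|m|\le4$. On these sites the $\delta$-norm controls the $N$-norm, except for steady $Y$. For steady $Y$ we use (6), which involves only $\omega_1,\omega_2,\omega_3$. These are $O(\delta)$ in $L^1$, so the term is $O(\delta^5\|\nabla Y\|_\infty)=O(\delta^4\|\Phi\|_\delta)$.

By Lemma 1, the terms nonlinear in $Z=U-U^a$ are $O(\delta^{-3}\|Z\|_\delta^2)$, with the corresponding Lipschitz bound. Lemma 5 and the contraction principle give a locally unique solution of the projected problem, with

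$$
\|Z\|_\delta\lesssim\delta^4,\qquad\|Z\|_1\lesssim\delta^3 . \tag{21}
$$

A Neumann series extends Lemma 5, and hence (21), to a fixed complex neighborhood of the box in the variables $(s/\delta,\varphi,F/\delta^2,\beta/\delta^2)$. The solution is analytic there. Reversing $s$ shifts it by $\pi$ in $x$, so $M_r$, $M_i$, $\mathcal D$ and $\mathcal W$ are even in $s$.

The solution has ten tangential derivatives, and (13) supplies the normal ones. It is therefore classical.

## VI. Results

### A. The amplitude law

With the quantities in (11), (12) and (16), define

$$
\Gamma_0=d_0-d_2+\frac{2T}{1+2S},\qquad \Gamma_1=d_0-d_1-\frac{2T}{1+2S},\qquad \varepsilon_*=\frac12\Big(\frac{\Gamma F_c}{T}\Big)^2 , \tag{22}
$$

where $\Gamma=\Gamma_0+\Gamma_1\sqrt\gamma$. Since $c_2<0$ and $c_0>1/32$, both $T$ and $\Gamma_0$ are positive.

**Theorem.** *Fix $S_0>1/3$ and $\varepsilon_{\max}<\infty$. There is $\gamma_0>0$ such that the following holds in the capillary regime for $\gamma<\gamma_0$. An analytic branch of exact line patterns with wave number $k_c$ leaves the flat state at $a_c$ and reaches every $\varepsilon\in(0,\varepsilon_{\max}]$. Along it (1) holds, or equivalently*

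$$
s^2=\frac{2\varepsilon_*}{\Gamma}\left[\sqrt{1+\frac{\varepsilon(2+\varepsilon)}{2\varepsilon_*}}-1\right][1+O(\gamma)] . \tag{23}
$$

*The maximum surface slope equals $s\,[1+O(\gamma)]$. The error constants depend only on $S_0$ and $\varepsilon_{\max}$.*

*Proof.* **Threshold.** At $s=0$, elimination of the higher time harmonics with (14) gives $M_r+iM_i=H-iFe^{-2i\varphi}$, where

$$
H=H_r+iH_i=\beta+2i\delta^2+2\delta^4-2\delta^3\sqrt{i+\delta^2}+O(F^2)
$$

is analytic in $F^2$. The neutral curve is $F=|H|$. For $\beta=O(\delta^2)$ it is a small perturbation of $F^2=\beta^2+4\delta^4$, so it has a unique minimum in $a$.

Let a prime denote $d/d\ln k$ along this curve. At the minimum $F'=F$, and hence $F^2=H_rH_r'+H_iH_i'$. We have

$$H_r'=\tfrac12(1+2S)+O(\delta^2),\qquad H_i'=H_i\,[2-\sqrt\gamma+O(\delta^2)].$$

At $k_c$ it follows that

$$
F_c=4\gamma\,[1-\sqrt\gamma+O(\gamma)],\qquad H_r=-\frac{2F_c^2}{1+2S}\,[1-\sqrt\gamma+O(\gamma)] . \tag{24}
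$$

These relations reproduce the expansions of $a_c$ and $k_c$ in [3].

**Phase balance.** Test (4) with $(\cos x\cos\theta,0)$. By (21), $Z$ changes the result by $O(\delta^5)$, except possibly through $s\mathcal I_1$.

That coupling sees only the sites $(\pm2,0)$ and $(\pm2,\pm2)$. There $Z$ is $O(\delta^4)$ in the $N$-norm, apart from its steady $R$. The steady $R$ does not contribute, by the gradient argument in Lemma 3. So this coupling is $O(\delta^5)$ as well.

By Lemma 3(i) and Cauchy's estimate, setting $F=\beta=0$ changes the cubic coefficient by $O(\delta^2)$. Lemma 3(ii) then shows that $s(M_r-H_r+F\sin2\varphi+Ts^2)$ is $O(\delta^5)$ on the complex neighborhood. This function vanishes to third order at $s=0$, so Schwarz's lemma gives

$$
M_r=H_r-F\sin2\varphi-Ts^2+O(\delta^2s^2). \tag{25}
$$

**Energy balance.** Test (4) with $(\eta_t,R)$. The term $\mathcal I$ is the mean of a time derivative and vanishes. This leaves the exact identity

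$$s^2M_i=2(\mathcal D-\mathcal W).$$

By (21) and parity, $\mathcal D/\delta^2$ and $\mathcal W/F$ differ from their quadratic Taylor terms by $O(\delta^4)$. Their remainders after the quartic terms are therefore $O(s^6/\delta^2)$. The quartic coefficients may be evaluated at $F=\beta=0$ with error $O(\delta^2)$. Lemmas 3 and 4 give

$$
M_i=H_i+2\delta^2s^2(d_0-\sqrt\gamma\,d_1)-F(1+d_2s^2)\cos2\varphi+O(\delta^4s^2+s^4). \tag{26}
$$

**Solution.** At $k=k_c$, the conditions $M_r=M_i=0$ read

$$(F/\delta^2)\,e^{2i\varphi}=2-iTs^2/\delta^2+O(\delta).$$

The limiting system is nondegenerate. Taking $K$ large, the implicit function theorem gives analytic $F(s)$ and $\varphi(s)$ on any prescribed bounded range of $s/\delta$, with $F(0)=F_c$.

Solve (25) and (26) for $F\sin2\varphi$ and $F\cos2\varphi$, and add the squares. Use $H(F)=H(F_c)+O(F^2-F_c^2)$ and $F_c=|H(F_c)|$. The result is

$$
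F^2-F_c^2=2F_c^2\big[d_0-d_2+\sqrt\gamma\,(d_0-d_1)\big]s^2-2H_rTs^2+T^2s^4+O(\delta^6|s|^2+\delta^2|s|^4).
$$

Inserting (24) and $F=(1+\varepsilon)F_c$ yields (1), because both main terms are positive. Since $s/\delta$ may be arbitrarily large, the branch passes $\varepsilon_{\max}$. Solving the quadratic equation gives (23).

Finally, $\eta=s\cos x\cos\theta+O(s^2)\cos2x+O(s\delta^2)$ in $C^1$. The slope of the second harmonic vanishes at $x=\pi/2$, so it changes the maximum slope only by $O(s^3)$. ∎

For pure capillary waves ($S=1$) the coefficients are

$$
T=\frac{17}{64},\qquad \Gamma=\frac{203}{384}+\frac{3-4\sqrt2}{96}\sqrt\gamma .
$$

The proof also decides the order of the cubic damping for lines. It is of order $\gamma$, and at that order it is the dissipation of the potential flow that carries the whole surface flux. The boundary layer first contributes at order $\gamma^{3/2}$. This need not conflict with [3], where the rotational part of the flow carries some of that flux.

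### B. Range of the perturbation series

**Corollary.** *The power series of $s^2$ in $\varepsilon$ has radius of convergence $\varepsilon_*[1+O(\gamma)]$. For $S=1$ this is asymptotic to $8(203/102)^2\gamma^2\approx31.7\,\gamma^2$.*

*Proof.* Put $w=s^2T^2/(\Gamma F_c^2)$. The preceding estimates hold for complex $s$ and give

$$\varepsilon/\varepsilon_*=2w+w^2+O(\gamma)$$

as an analytic function on $|w|\le4$. By Rouché's theorem, every value of modulus below $2$ is taken exactly twice in $|w|<3$. There is a single critical point, which is simple and has critical value $-1+O(\gamma)$. The inverse function is thus analytic in the disc reaching this value, and has a square-root branch point there. ∎

Adding higher orders in $\varepsilon$ therefore cannot make the weakly nonlinear series converge beyond this radius.

### C. Relation to the measurements

For sample S1 at 80 Hz, the table in [1] gives $\gamma=0.030$, $F_c=0.099$ and $S\approx0.80$. Then $T\approx0.26$, $\Gamma\approx0.74$ and $\varepsilon_*\approx4\%$. This is consistent with the observed failure of the square-root law near $2.5\%$.

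At $\varepsilon=40\%$, Eq. (23) gives $s\approx0.53$, or $s/k_c\approx0.40$ mm. The reported value is about $0.5$ mm. Since $s^2\approx0.3$, a difference of this size is compatible with the neglected terms, and the comparison is only indicative.

Equation (23) also delimits the frequency scaling seen in [1]. For $S=1$ and $\varepsilon\ll\varepsilon_*$, the slope is $\sqrt{384\,\varepsilon/203}$ to leading order, independent of $\Omega$. For $\varepsilon\gg\varepsilon_*$,

$$s\simeq(F_c/T)^{1/2}[\varepsilon(2+\varepsilon)]^{1/4}\propto\Omega^{1/6}.$$

The master curve is thus only approximate at elevated drive. The predicted variation between 60 and 160 Hz is a factor of about $1.2$.

## VII. Conclusions

Faraday line patterns in the capillary regime have been constructed as exact Navier–Stokes solutions over any bounded range of $\varepsilon$, for small enough damping. Their slope follows the closed formula (23) with a uniform relative error $O(\gamma)$. Resonant ripples are controlled because they are isolated and their nonlinear frequency shifts are real. The streaming is controlled because particle paths in a standing wave close to second order.

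The narrow validity range of the square-root law has a definite cause. The bifurcation curve has a branch point at $\varepsilon\approx-\varepsilon_*$, at a distance of order $\gamma^2$ from threshold.

The result is limited to deep layers and to two-dimensional patterns. It says nothing about their stability, and it does not cover the highly viscous sample of [1]. Because Lemma 5 rests on compactness, the proof gives no numerical value for $\gamma_0$ or for the error constants.
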